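# Dominated splittings and partial hyperbolicity of chain control sets on flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all dominated and all partially hyperbolic splittings over the chain control sets of a right-invariant control system on a flag manifold of a real semisimple Lie group. They are sums of explicit root bundles, and they correspond to the uniform gaps in the Floquet exponents of periodic controls. We also list the flag manifolds on which the canonical splitting is always dominated. For accessible systems we compute the invariance entropy of every chain control set, with no hyperbolicity assumption.

## 1 Introduction

This paper classifies the partially hyperbolic structures on chain control sets of invariant systems on flag manifolds. Partial hyperbolicity has two standard versions. In the absolute version, the growth rates in the stable, center and unstable bundles are separated by constants. In the pointwise version, they are only compared along each orbit, so that the splitting is dominated [7]. Neither version prescribes the splitting in advance.

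The Morse sets of flows on flag bundles were described by Braga Barros and San Martin [8], and their spectra by San Martin and Seco [21] and Alves and San Martin [2]. Patrão and Seco [19] proved normal hyperbolicity for a single translation. Da Silva and Kawan [11] constructed a *canonical splitting* $\mathcal E^-\oplus\mathcal E^0\oplus\mathcal E^+$ over every chain control set. The closest earlier result is the main theorem of their paper [13]: the canonical splitting, when $\mathcal E^-\oplus\mathcal E^+\ne0$, is partially hyperbolic in the absolute sense if and only if the Morse spectrum of $\mathcal E^0$ is disjoint from those of $\mathcal E^\pm$. That theorem covers neither other splittings nor the pointwise version. A chain control set can fail its test and still be partially hyperbolic (Subsection 6.1).

We remove both restrictions and give a criterion that does not require knowledge of the Morse spectrum. Let $\Lambda\subset\mathfrak a$ be the Morse spectrum of the attractor, and let $R$ be the set of roots in the tangent space of a chain control set $E$. Theorems 5.1 and 5.2 show the following, for every invariant system.

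- A dominated splitting of index $k$ exists over $E$ if and only if the $k$-th and $(k+1)$-st Floquet exponents of periodic controls are uniformly separated.
- Join two roots of $R$ if they agree somewhere on $\Lambda$. The components of this graph give the finest dominated splitting. The set $E$ is pointwise partially hyperbolic if and only if $\mathcal E^0=0$ or the graph is disconnected.
- The closure of the set of Floquet exponents is $\bigcup_{\alpha\in R}\alpha(\Lambda)$. The set $E$ is partially hyperbolic in the absolute sense if and only if the union of this set with $\{0\}$ is disconnected.

The first statement is modeled on a theorem of Kassel and Potrie [14] for locally constant cocycles over subshifts of finite type. The derivative cocycle is not of that kind, since its base has flag manifolds as fibers. We adapt their argument to a linear system (Lemma A.1) and use it to show that the periodic data form a *connected* set with convex hull $\Lambda$. This set is built from a continuous-time version of the joint spectrum of Breuillard and Sert [9]. The third statement amounts to a computation of the Sacker–Sell spectrum [20]. For bilinear systems, Floquet and Morse spectra are compared in [10].

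Sections 2 and 3 fix the setting and introduce the root bundles. Section 4 treats periodic controls, and Section 5 contains the classification. In Section 6 we show that the gap has to be uniform, and we find all flag manifolds on which the canonical splitting is dominated for every system. Section 7 concerns invariance entropy. A formula is known in the uniformly hyperbolic case [12], and a lower bound when the center spectrum is $\{0\}$ [13, 16]. We prove that bound with no condition on the center, and show that it is an equality for accessible systems and initial states in $\operatorname{int}E$. Three auxiliary lemmas are proved in the appendix.

**Notation:** For a linear map, $m(\cdot)$ is the conorm, $\operatorname{sr}(\cdot)$ the spectral radius and $\operatorname{sv}_j(\cdot)$ the $j$-th largest singular value. The letter $C$ denotes positive constants that may change from line to line.

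## 2 Dynamical and control systems

### 2.1 Dominated splittings

Let $\Phi$ be a linear flow on a vector bundle over a compact metric space. A continuous invariant splitting $V_1\oplus\dots\oplus V_l$ is *dominated* if there is $c>0$ such that, in every fiber,
$$\|\Phi_t|_{V_i}\|\le Ce^{-ct}\,m(\Phi_t|_{V_j})\qquad(i<j,\ t\ge0).$$
Zero summands are ignored. The *index* of $V_1\oplus V_2$ is the rank of $V_2$. We use the following facts, see [6] and [7, App. B].

- **(D1)** There is at most one dominated splitting of each index.
- **(D2)** One of index $k$ exists if and only if $\operatorname{sv}_{k+1}(\Phi_t)\le Ce^{-ct}\operatorname{sv}_k(\Phi_t)$ uniformly, for some $c>0$.
- **(D3)** Its existence persists under uniformly small perturbations of $\Phi_1$.
- **(D4)** In the projective bundle, $\mathbb PV_2$ and $\mathbb PV_1$ form an attractor–repeller pair. Hence every chain transitive set lies in one of them.

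### 2.2 Control-affine systems

Consider a control-affine system on a compact Riemannian manifold. The control range $U\subset\mathbb R^m$ is compact and convex with $0\in\operatorname{int}U$. The space $\mathcal U$ of measurable controls is compact and connected in the weak\* topology, and piecewise constant controls are dense in it. We write $\varphi(t,x,u)=\varphi_{t,u}(x)$ for the solutions, $\theta_t$ for the shift on $\mathcal U$, and $\phi_t(u,x)=(\theta_tu,\varphi_{t,u}(x))$ for the control flow.

The *chain control sets* are the projections $E$ of the chain recurrent components $\mathcal M$ of $\phi$, and
$$\mathcal M=\{(u,x):\varphi(\mathbb R,x,u)\subset E\},$$
see [10, Thm. 4.1.4]. They have the *no-return property*: a trajectory segment with both endpoints in $E$ lies in $E$. Indeed, the segment can be extended within $E$ in both time directions. The limit sets of the extension lie in $\mathcal M$, so the extension does too.

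**2.1 Definition:** Let $E^-\oplus E^0\oplus E^+$ be a continuous invariant splitting of the tangent bundle over $\mathcal M$ with $E^-\oplus E^+\neq0$. As in [13], it is *partially hyperbolic* if there are $a<a'\le b'<b$ with $a<0<b$ such that, for $t\ge0$ and unit vectors $v$,
$$\begin{aligned}
&|\mathrm d\varphi_{t,u}v|\le Ce^{at}&&(v\in E^-),\\
C^{-1}e^{a't}\le{}&|\mathrm d\varphi_{t,u}v|\le Ce^{b't}&&(v\in E^0),\\
C^{-1}e^{bt}\le{}&|\mathrm d\varphi_{t,u}v|&&(v\in E^+).
\end{aligned}$$
It is *pointwise partially hyperbolic* if it is dominated, $E^-$ is uniformly contracted and $E^+$ is uniformly expanded. We apply the same terms to $E$ if such a splitting exists.

## 3 Invariant control systems

### 3.1 Semisimple theory

Let $G$ be a connected noncompact semisimple Lie group with finite center. The center acts trivially on flag manifolds, so we replace $G$ by $\operatorname{Ad}(G)$. Fix an Iwasawa decomposition $G=KAN^+$. Let $\mathfrak a^+$ be the positive chamber, $\Pi=\Pi^+\cup\Pi^-$ the roots, $\Sigma$ the simple roots, $\mathcal W$ the Weyl group and $M$ the centralizer of $\mathfrak a$ in $K$. Put $n_\alpha=\dim\mathfrak g_\alpha$.

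For $\Theta\subset\Sigma$, let $\langle\Theta\rangle$ be the set of roots in the span of $\Theta$, let $\mathcal W_\Theta$ be its Weyl group, and put $\mathfrak a_\Theta=\bigcap_{\alpha\in\Theta}\ker\alpha$. The nilpotent groups with roots $\Pi^\pm\cap\langle\Theta\rangle$ and $\Pi^\pm\setminus\langle\Theta\rangle$ are $N^\pm(\Theta)$ and $N^\pm_\Theta=\exp\mathfrak n^\pm_\Theta$. The flag manifold $\mathbb F_\Theta=G/P_\Theta$ has origin $b_\Theta$, and $b_0=b_\emptyset$. We write $\mathrm d[g]$ for the derivative of the action of $g$. The cone
$$C_\Theta=\{Y\in\mathfrak a:\alpha(Y)>0\text{ for all }\alpha\in\Pi^+\setminus\langle\Theta\rangle\}$$
is convex and $\mathcal W_\Theta$-invariant.

Let $\mathsf a(kan)=\log a$ be the Iwasawa projection and $\kappa:G\to\operatorname{cl}\mathfrak a^+$ the Cartan projection. Each $g$ is a commuting product $g_{\rm e}g_{\rm h}g_{\rm u}$ of an elliptic, a hyperbolic and a unipotent element. The hyperbolic part is conjugate to $\exp\lambda(g)$, where $\lambda(g)=\lim\kappa(g^n)/n$ is the Jordan projection. The map $\lambda$ is continuous.

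For each $\alpha\in\Sigma$ there is a representation $\rho_\alpha$ on a Euclidean space $V_\alpha$ with the following properties [5, Ch. 6]. Its highest weight space is spanned by a unit vector $v_\alpha$, and the line $\mathbb Rv_\alpha$ has stabilizer $P_{\Sigma\setminus\{\alpha\}}$. The highest weights $\omega_\alpha$ form a basis of $\mathfrak a^*$, and
$$|\rho_\alpha(g)v_\alpha|=e^{\omega_\alpha(\mathsf a(g))},\qquad\|\rho_\alpha(g)\|=e^{\omega_\alpha(\kappa(g))},\qquad\operatorname{sr}\rho_\alpha(g)=e^{\omega_\alpha(\lambda(g))}.\tag{1}$$
The two largest moduli of eigenvalues of $\rho_\alpha(g)$ have ratio $e^{\alpha(\lambda(g))}$.

### 3.2 Morse sets and the Morse spectrum

Let $X_0,\dots,X_m$ be right-invariant vector fields, and let $g(t,u)$ solve
$$\dot g=X_0(g)+\sum_{i=1}^mu_i(t)X_i(g),\qquad g(0)=e.$$
The induced system on $\mathbb F_\Theta$, $\Theta\neq\Sigma$, has solutions $\varphi_{t,u}(x)=g(t,u)x$. We call the system *accessible* if the $X_i$ generate $\mathfrak g$. This is assumed only where stated. The $\mathfrak a$-cocycle over $\mathcal U\times\mathbb F_\emptyset$ is
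$$\mathsf a(t,\xi)=\mathsf a(g(t,u)q)-\mathsf a(q),\qquad\xi=(u,qb_0).$$
The next theorem collects results of [8, 21, 2]; see also [13, Sec. 3].

**3.1 Theorem:** *There are $H_\phi\in\operatorname{cl}\mathfrak a^+$ and a continuous map $\mathsf h:\mathcal U\to\operatorname{Ad}(G)H_\phi$ with $\mathsf h(\theta_tu)=\operatorname{Ad}(g(t,u))\mathsf h(u)$ for which the following holds. Put*
$$\Delta=\{\alpha\in\Sigma:\alpha(H_\phi)=0\},\qquad Q=\{(u,q)\in\mathcal U\times G:\operatorname{Ad}(q)H_\phi=\mathsf h(u)\}.$$

*(i) The chain recurrent components in $\mathcal U\times\mathbb F_\Theta$ are the sets $\mathcal M_\Theta(w)=\{(u,qwb_\Theta):(u,q)\in Q\}$, $w\in\mathcal W$.*

*(ii) The Morse spectrum $\Lambda$ of $\mathsf a$ over $\mathcal M^+=\mathcal M_\emptyset(1)$ is a compact convex $\mathcal W_\Delta$-invariant subset of $C_\Delta$. It contains every limit of $\mathsf a(t_n,\xi_n)/t_n$ with $\xi_n\in\mathcal M^+$ and $t_n\to\infty$.*

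*(iii) Every extreme point of $\Lambda$ equals $\lim\mathsf a(t,\xi)/t$ for some $\xi\in\mathcal M^+$. It also has the form $s\lambda^+(\nu)$, where $s\in\mathcal W_\Delta$, $\nu$ is an ergodic measure on $\mathcal U$, and $\lambda^+(\nu)$ is the $\nu$-almost sure limit of $\kappa(g(n,u))/n$.*

The set $\Delta$ is the *flag type*, denoted $\Theta(\phi)$ in [13]. Let $Z$ be the centralizer of $H_\phi$, which is also the centralizer of $\mathfrak a_\Delta$. Then $Q\to\mathcal U$ is a principal $Z$-bundle, invariant under $(u,q)\mapsto(\theta_tu,g(t,u)q)$. Moreover $\mathcal M^+=Q/B$, where $B=MAN^+(\Delta)$. By averaging over $\mathcal W_\Delta$ we obtain a point
$$Y_0\in\Lambda\cap\mathfrak a_\Delta.$$

**3.2 Lemma:** *Let $V$ be a finite-dimensional $B$-module with an invariant filtration. Suppose that $man\in B$ acts on the $i$-th quotient as $e^{\ell_i(\log a)}$ times an isometry, where $\ell_i\in\mathfrak a^*$. If $\ell_i<r$ on $\Lambda$ for all $i$, then the linear flow $\Phi$ on $Q\times_BV\to\mathcal M^+$ satisfies $\|\Phi_t\|\le Ce^{rt}$ for $t\geq0$.*

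**Proof:** On the $i$-th quotient bundle, $|[u,q,v]|=e^{\ell_i(\mathsf a(q))}|v|$ is a well-defined norm. The map $\Phi_t$ multiplies it by $e^{\ell_i(\mathsf a(t,\xi))}$. By Theorem 3.1(ii), there is a time $t_0>0$ at which all these factors are at most $\frac12e^{rt_0}$.

Split the filtration continuously. Then $\Phi_{t_0}$ is block triangular with bounded entries. Rescaling the summands by constants makes the off-diagonal part as small as we like. This gives a norm with $\|\Phi_{t_0}\|\le e^{rt_0}$, and the claim follows. $\square$

### 3.3 Root bundles

Fix $\mathcal M=\mathcal M_\Theta(w)$ and its chain control set $E$. Since $\mathcal M$ depends only on the coset $\mathcal W_\Delta w$, we always choose $w$ with
$$w^{-1}\Delta\subset\Pi^+.\tag{2}$$
Then $B$ fixes $o=wb_\Theta$. Put $R=w(\Pi^-\setminus\langle\Theta\rangle)$ and identify $T_o\mathbb F_\Theta$ with $\bigoplus_{\alpha\in R}\mathfrak g_\alpha$.

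Call $T\subset R$ *saturated* if no root in $T$ agrees on $\mathfrak a_\Delta$ with a root in $R\setminus T$. In that case $\mathfrak g_T=\bigoplus_{\alpha\in T}\mathfrak g_\alpha\subset T_o\mathbb F_\Theta$ is a sum of weight spaces of $\mathfrak a_\Delta$. It is therefore preserved by the stabilizer of $o$ in $Z$, and
$$\mathcal V_T(u,qo)=(\mathrm d[q])_o\,\mathfrak g_T,\qquad(u,q)\in Q,$$
defines a continuous invariant subbundle over $\mathcal M$. The canonical splitting is $\mathcal E^i=\mathcal V_{R^i}$, where
$$R^0=R\cap\langle\Delta\rangle,\qquad R^\pm=(R\cap\Pi^\pm)\setminus\langle\Delta\rangle.$$
This is the partition of $R$ by the sign of $\alpha(Y_0)$.

We write $T\prec T'$ if $\alpha<\beta$ on all of $\Lambda$ whenever $\alpha\in T$ and $\beta\in T'$.

**3.3 Corollary:** *Let $T,T'\subset R$ be saturated.*

*(i) If $a<\alpha<b$ on $\Lambda$ for all $\alpha\in T$, then $C^{-1}e^{at}\le|\mathrm d\varphi_{t,u}v|\le Ce^{bt}$ for $t\ge0$ and unit vectors $v\in\mathcal V_T$.*

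*(ii) If $T\prec T'$, then $\mathcal V_T\oplus\mathcal V_{T'}$ is dominated.*

**Proof:** The map $(u,qb_0)\mapsto(u,qo)$ is an equivariant surjection $\mathcal M^+\to\mathcal M$. It pulls $\mathcal V_T$ back to $Q\times_B\mathfrak g_T$. Ordering $T$ by height gives a filtration as in Lemma 3.2 whose functionals are the roots in $T$. Apply that lemma to $\mathfrak g_T$, $\mathfrak g_T^*$ and $\mathfrak g_T\otimes\mathfrak g_{T'}^*$. $\square$

## 4 Floquet exponents

Let $u$ be $\tau$-periodic with monodromy $g=g(\tau,u)$. We call $(u,x)\in\mathcal M$ a *Floquet pair* if $g_{\rm h}$ and $g_{\rm u}$ fix $x$. This includes all periodic trajectories in $E$, and it allows $g_{\rm e}$ to move $x$ quasi-periodically. The powers of $g_{\rm e}$ are bounded and those of $g_{\rm u}$ grow polynomially. Hence the *Floquet exponents*
$$\chi_j(u,x)=\lim_{t\to\infty}\frac1t\log\operatorname{sv}_j\big((\mathrm d\varphi_{t,u})_x\big)$$
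exist, and the numbers $e^{\tau\chi_j}$ are the eigenvalues of $(\mathrm d[g_{\rm h}])_x$.

**4.1 Lemma:** *Let $u$ be $\tau$-periodic with monodromy $g$, let $s\in\mathcal W_\Delta$, and put $Y=s\lambda(g)/\tau$. Then $Y\in\Lambda$, and there is $q$ with $(u,q)\in Q$ such that:*

*(i) $\mathsf a(t,(u,qb_0))/t\to Y$.*

*(ii) $(u,qo)$ is a Floquet pair whose exponents are the numbers $\alpha(Y)$, $\alpha\in R$, with multiplicities $n_\alpha$.*

*(iii) If $\lambda(g)\in\mathfrak a^+$, then $q^{-1}gq\in M\exp(\tau Y)$. In particular, $g$ fixes $qo$.*

**Proof:** For $(u,q)\in Q$, the element $z=q^{-1}gq$ centralizes $H_\phi$, and so do its Jordan components. Changing $q$ conjugates $z$ within the reductive group $Z$. We can therefore arrange $z_{\rm h}=\exp(\tau Y')$, where $Y'$ is any prescribed member of a certain $\mathcal W_\Delta$-orbit in $\mathfrak a$. Conjugating within the centralizer of $Y'$ in $Z$, we can also arrange $z_{\rm u}\in N^+(\Delta)$. Then
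$$\mathsf a(g^nq)=\mathsf a(qz_{\rm e}^n)+n\tau Y'=n\tau Y'+O(1).$$
So (i) holds for $Y'$, and $Y'\in\Lambda\subset C_\Delta$.

The member of the orbit on which $\Delta$ is nonnegative thus lies in $\operatorname{cl}\mathfrak a^+$, and equals $\lambda(g)/\tau$. Hence we may take $Y'=Y$. Since $z_{\rm h},z_{\rm u}\in B$, we obtain (ii). Statement (iii) holds because the centralizer of a regular element of $\mathfrak a$ is $MA$. $\square$

Define
$$\mathcal J=\operatorname{cl}\{\lambda(g(\tau,u))/\tau:\ \tau>0,\ u\in\mathcal U\}.$$
Every control on $[0,\tau]$ extends periodically, so $\mathcal J$ is a compact subset of $\Lambda\cap\operatorname{cl}\mathfrak a^+$. By continuity, piecewise constant controls give the same closure.

**4.2 Proposition:**

*(i) $\Lambda$ is the convex hull of $\mathcal W_\Delta\mathcal J$.*

*(ii) A simple root has a zero on $\mathcal J$ if and only if it belongs to $\Delta$.*

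*(iii) $\mathcal W_\Delta\mathcal J$ is connected.*

**Proof:** (i) By Lemma 4.1 and Theorem 3.1(iii), it suffices to prove that $\lambda^+(\nu)\in\mathcal J$ for ergodic $\nu$. Morris [17, Thm. 1.5] proved that a log-integrable matrix cocycle $A_n$ satisfies
$$\limsup\tfrac1n\log\operatorname{sr}A_n=\lim\tfrac1n\log\|A_n\|\qquad\text{almost surely.}$$
Apply this to $\bigotimes_\alpha\rho_\alpha(g(n,u))$. By (1), for $\nu$-almost every $u$ there is a sequence of times along which
$$\sum_{\alpha\in\Sigma}\frac1n\,\omega_\alpha\big(\kappa(g(n,u))-\lambda(g(n,u))\big)\to0.$$
Every summand is nonnegative, so each tends to zero. Thus $\lambda(g(n,u))/n\to\lambda^+(\nu)$ along this sequence.

(ii) Roots in $\Sigma\setminus\Delta$ are positive on $\Lambda$. Conversely, suppose that $\alpha\in\Sigma$ has no zero on $\mathcal J$, so that $\alpha\ge c>0$ there. By Lemma A.1, the cocycle $\rho_\alpha(g(t,u))$ has a dominated splitting $V_1\oplus V_2$ with $V_2$ of rank one.

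The equivariant map $(u,qb_0)\mapsto(u,\mathbb R\rho_\alpha(q)v_\alpha)$ sends $\mathcal M^+$ to a chain transitive set. By (D4), this set lies in $\mathbb PV_1$ or in $\mathbb PV_2$. Take $(u,q)$ as in Lemma 4.1 with $s=1$. By (1), the vector $\rho_\alpha(q)v_\alpha$ grows at the largest rate available over $u$, so it is not in $V_1$.

The image therefore lies in $\mathbb PV_2$, which has one point over each $u$. Hence $Z$ fixes $\mathbb Rv_\alpha$, that is, $Z\subset P_{\Sigma\setminus\{\alpha\}}$. This means $\alpha\notin\Delta$.

(iii) The set $\mathcal J$ is connected, being the closure of a continuous image of $(0,\infty)\times\mathcal U$. Let $r_\alpha$ be the reflection in a root $\alpha\in\Delta$. By (ii), $s\mathcal J$ meets $sr_\alpha\mathcal J$ for every $s\in\mathcal W_\Delta$. These reflections generate $\mathcal W_\Delta$, so the union is connected. $\square$

For accessible systems, a smaller family of controls suffices. Put $S_{\ge\tau}=\{g(t,u):t\ge\tau,\ u\in\mathcal U\}$.

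**4.3 Lemma:** *Let the system be accessible, $Y\in\mathcal J$ and $0<\varepsilon<1$. Then there is $g=g(\tau,u)$ with $\lambda(g)\in\mathfrak a^+$, $|\lambda(g)/\tau-Y|<\varepsilon$ and $g\in\operatorname{int}S_{\ge(1-\varepsilon)\tau}$.*

**Proof:** We may assume $Y=\lambda(g_0)/\tau_0$ with $g_0=g(\tau_0,u_0)$. The semigroup $S=S_{\ge0}$ has an interior point $h$, so it is Zariski dense. By Abels–Margulis–Soifer [1] and Benoist [4], there is a finite set $S'\subset S$ such that every $g'\in G$ admits $f\in S'$ with
$$\lambda(fg')\in\mathfrak a^+,\qquad|\lambda(fg')-\kappa(g')|\le C.$$
Choose such an $f_n$ for $g'=hg_0^n$. The element $f_nhg_0^n$ is reached at a time $n\tau_0+O(1)$ and is interior to $S_{\ge n\tau_0}$. Its Jordan projection is $n\lambda(g_0)+o(n)$. Take $n$ large. $\square$

## 5 Partial hyperbolicity

Let $\Gamma$ be the graph with vertex set $R$ in which two roots are adjacent if they agree at some point of $\Lambda$. Since $Y_0\in\Lambda\cap\mathfrak a_\Delta$, every union of components of $\Gamma$ is saturated.

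**5.1 Theorem:** *For every chain control set $E\subset\mathbb F_\Theta$ and $1\le k<\dim\mathbb F_\Theta$, the following are equivalent.*

*(a) The tangent bundle over $\mathcal M$ has a dominated splitting of index $k$.*

*(b) There is $c>0$ with $\chi_k(u,x)-\chi_{k+1}(u,x)\ge c$ for all Floquet pairs in $\mathcal M$.*

*(c) There is a partition $R=T\sqcup T'$ with $T\prec T'$ and $\sum_{\beta\in T'}n_\beta=k$.*

*In this case the splitting is $\mathcal V_T\oplus\mathcal V_{T'}$. In (b) it suffices to test piecewise constant controls or, if the system is accessible, periodic trajectories.*

*The components of $\Gamma$ can be numbered so that $T_1\prec\dots\prec T_l$. The splitting $\mathcal V_{T_1}\oplus\dots\oplus\mathcal V_{T_l}$ is dominated, and every dominated splitting arises from it by grouping consecutive summands.*

**Proof:** (a)$\Rightarrow$(b) follows from (D2).

(b)$\Rightarrow$(c). For $Y\in\mathfrak a$, let $c_1(Y)\ge c_2(Y)\ge\cdots$ be the numbers $\alpha(Y)$, $\alpha\in R$, listed with multiplicities $n_\alpha$. By Lemma 4.1, $c_k-c_{k+1}\ge c$ on a dense subset of $\mathcal W_\Delta\mathcal J$. This remains true for both restricted versions of (b); for periodic trajectories, use Lemmas 4.3 and 4.1(iii). By continuity, the inequality holds on all of $\mathcal W_\Delta\mathcal J$.

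Consequently, the set
$$T'(Y)=\{\beta\in R:\beta(Y)\ge c_k(Y)\}$$
has total multiplicity $k$ and is locally constant in $Y\in\mathcal W_\Delta\mathcal J$. By Proposition 4.2(iii), it is a fixed set $T'$. For $\beta\in T'$ and $\alpha\in R\setminus T'$, the linear inequality $\beta-\alpha\ge c$ holds on $\mathcal W_\Delta\mathcal J$. By Proposition 4.2(i), it holds on $\Lambda$.

(c)$\Rightarrow$(a). The sets $T$ and $T'$ are unions of components of $\Gamma$, so Corollary 3.3(ii) applies. By (D1), there is no other dominated splitting of index $k$.

It remains to order the components. Since $\Lambda$ is connected, non-adjacent roots are comparable under $\prec$. If $\alpha$ and $\alpha'$ are adjacent and $\beta$ belongs to another component, then $\alpha\prec\beta\prec\alpha'$ is impossible. Thus each component lies entirely on one side of every root outside it, and the components are totally ordered.

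Corollary 3.3(ii) shows that the resulting splitting is dominated. Given any dominated splitting, apply the equivalence to each of its groupings into two blocks. Each summand is an intersection of such blocks, which proves the last assertion. $\square$

We can now describe all partially hyperbolic splittings. Put
$$\operatorname{Sp}(E)=\bigcup_{\alpha\in R}\alpha(\Lambda).$$

**5.2 Theorem:** *Let $E\subset\mathbb F_\Theta$ be any chain control set.*

*(i) $\operatorname{Sp}(E)$ is the closure of the set of Floquet exponents over $\mathcal M$.*

*(ii) $E$ is partially hyperbolic if and only if $\operatorname{Sp}(E)\cup\{0\}$ is disconnected. The partially hyperbolic splittings are exactly the splittings $\mathcal V_{T^-}\oplus\mathcal V_{T^0}\oplus\mathcal V_{T^+}$ with*
$$T^-=\{\alpha\in R:\alpha<r_-\text{ on }\Lambda\},\qquad T^+=\{\alpha\in R:\alpha>r_+\text{ on }\Lambda\},$$
*where $r_-<0<r_+$ lie outside $\operatorname{Sp}(E)$ and $T^0=R\setminus(T^-\cup T^+)\ne R$.*

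*(iii) $E$ is pointwise partially hyperbolic if and only if $R^0=\emptyset$ or $\Gamma$ is disconnected. The pointwise partially hyperbolic splittings are exactly those given by partitions $T^-\prec T^0\prec T^+$ of $R$, with empty parts allowed, such that $T^\pm\subset R^\pm$ and $T^0\ne R$.*

**Proof:** (i) By Proposition 4.2, $\alpha(\mathcal W_\Delta\mathcal J)$ is an interval with convex hull $\alpha(\Lambda)$. So it equals $\alpha(\Lambda)$. By Lemma 4.1, every point of $\operatorname{Sp}(E)$ is a limit of Floquet exponents.

Conversely, for each component $I$ of $\operatorname{Sp}(E)$, the roots with $\alpha(\Lambda)\subset I$ form a saturated set. The corresponding bundles split the tangent bundle. By Corollary 3.3(i), all growth rates in the bundle of $I$ lie in $I$.

(ii) Given $r_\pm$, choose $a<r_-<a'<0<b'<r_+<b$ such that $[a,a']$ and $[b',b]$ avoid $\operatorname{Sp}(E)$. Corollary 3.3(i) gives the estimates of Definition 2.1.

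Conversely, let $E^-\oplus E^0\oplus E^+$ be partially hyperbolic with constants $a,a',b',b$. No Floquet exponent lies in $(a,a')\cup(b',b)$, so by (i) these intervals avoid $\operatorname{Sp}(E)$. Choose a negative $r_-$ in the first and a positive $r_+$ in the second.

For $r=r_\pm$, consider the vectors $v$ with $e^{-rt}|\mathrm d\varphi_{t,u}v|\to0$ as $t\to+\infty$, and those for which this holds as $t\to-\infty$. They form $E^-$ and $E^0\oplus E^+$ for $r=r_-$. They form $E^-\oplus E^0$ and $E^+$ for $r=r_+$. The bundles $\mathcal V_{T^i}$ have the same description, so $E^i=\mathcal V_{T^i}$.

Finally, $r_\pm$ with $T^0\ne R$ exist precisely when some number outside $\operatorname{Sp}(E)$ lies strictly between $0$ and a point of $\operatorname{Sp}(E)$.

(iii) The listed splittings are pointwise partially hyperbolic by Corollary 3.3. Conversely, by Theorem 5.1, a pointwise partially hyperbolic splitting comes from a partition $T^-\prec T^0\prec T^+$. Uniform expansion and Lemma 4.1 give $\beta\ge c>0$ on $\mathcal W_\Delta\mathcal J$ for $\beta\in T^+$. Hence $\beta(Y_0)>0$, so $T^+\subset R^+$. Likewise $T^-\subset R^-$.

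If $R^0=\emptyset$, the canonical splitting is on the list. Let $R^0\ne\emptyset$. Then every listed partition has $\emptyset\ne T^0\ne R$, so it disconnects $\Gamma$. Conversely, let $T\prec T'$ be a partition of $R$ into nonempty sets. All roots in $R^0$ vanish at $Y_0$, so they lie in the same part. If $R^0\subset T$, then the roots in $T'$ are positive at $Y_0$, and $(\emptyset,T,T')$ is on the list. Otherwise $(T,T',\emptyset)$ is. $\square$

**5.3 Remark:** The three Morse spectra of [13] are the sets $\bigcup_{\alpha\in R^i}\alpha(\Lambda)$. The main theorem of [13] is the case $T^i=R^i$ of Theorem 5.2(ii). By (iii), the existence of any nontrivial dominated splitting already implies pointwise partial hyperbolicity.

## 6 Examples

### 6.1 Systems with prescribed spectrum

Every convex set allowed by Theorem 3.1(ii) occurs.

**6.1 Proposition:** *Let $\Delta\subset\Sigma$, and let $L\subset C_\Delta$ be nonempty, compact, convex and $\mathcal W_\Delta$-invariant. The system $\dot g=Y(t)g$, $Y(t)\in L$, has flag type $\Delta$ and Morse spectrum $L$.*

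**Proof:** Affine coordinates on $L$ make this a control-affine system. Its solutions are $\exp\int_0^tY$. Each point of $L$ has a $\mathcal W_\Delta$-translate in $\operatorname{cl}\mathfrak a^+$, so $\mathcal J=L\cap\operatorname{cl}\mathfrak a^+$. This set lies in $C_\Delta$ and contains a $\mathcal W_\Delta$-fixed point. Apply Proposition 4.2(ii), and then Proposition 4.2(i). $\square$

For instance, let $G=\mathrm{Sl}(4,\mathbb R)$ with roots $\alpha_{ij}=e_i-e_j$. Take $\Delta=\{\alpha_{12}\}$ and
$$L=\{\operatorname{diag}(2+s,2-s,0,-4):|s|\le1\}.$$
The attractor in $\mathbb{RP}^3$ has $R^0=\{\alpha_{21}\}$ and $R^-=\{\alpha_{31},\alpha_{41}\}$. The three intervals $\alpha(L)$ are $[-2,2]$, $[-3,-1]$ and $[-7,-5]$. The center and stable spectra overlap, so the criterion of [13] fails. Yet this chain control set is partially hyperbolic, with $r_-=-4$.

### 6.2 The gap must be uniform

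One might hope to replace Theorem 5.1(b) by the condition that $\chi_k>\chi_{k+1}$ for each Floquet pair. This is false. Our example uses two incommensurable periods, in the spirit of Morris's counterexample for switched systems [18].

On $\mathbb R^5=\mathbb C^2\oplus\mathbb R$, with complex controls $|u_1|,|u_2|\le1$, consider the traceless system
$$\dot z_1=(3+i)z_1+u_1\bar z_1,\qquad\dot z_2=(1+i\sqrt2)z_2+u_2\bar z_2,\qquad\dot y=-8y.$$
In the chart $y=1$ of $\mathbb{RP}^4$ it reads
$$\dot z_1=(11+i)z_1+u_1\bar z_1,\qquad\dot z_2=(9+i\sqrt2)z_2+u_2\bar z_2.$$
The origin is a uniformly repelling equilibrium, so it forms a chain control set. For a $\tau$-periodic control its exponents are $11\pm a_1$ and $9\pm a_2$, where $0\le a_j\le1$.

Suppose $a_1=1$. Then the first block has real eigenvalues, and some nonzero solution satisfies $z_1(\tau)=\pm e^{12\tau}z_1(0)$. Since
$$\tfrac{\mathrm d}{\mathrm dt}\log|z_1|=11+\operatorname{Re}(u_1\bar z_1/z_1),$$
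this forces $u_1\bar z_1=z_1$ almost everywhere. So $\dot z_1=(12+i)z_1$, and $\tau\in\pi\mathbb Z$. Similarly, $a_2=1$ forces $\sqrt2\,\tau\in\pi\mathbb Z$. Hence $\chi_2-\chi_3=2-a_1-a_2>0$ for every periodic control.

For $u_1=e^{2it}$, the first block has the orthogonal solutions $e^{(12+i)t}$ and $ie^{(10+i)t}$. Taking also $u_2=e^{2\sqrt2it}$, we obtain the singular values $e^{12t},e^{10t},e^{10t},e^{8t}$. By (D2), there is no dominated splitting of index $2$.

### 6.3 Flag manifolds on which domination is automatic

**6.2 Theorem:** *The following are equivalent for $\mathbb F_\Theta$.*

*(a) For every invariant system, the canonical splitting over every chain control set is dominated.*

*(b) The difference of any two roots in $\Pi^+\setminus\langle\Theta\rangle$ is a real multiple of a root.*

*(c) $\Sigma\setminus\Theta$ is a single root $\gamma$, and the irreducible component of $\Pi$ containing it is one of the following:*

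- *of rank one, or of type $G_2$;*
- *of type $A_n$, with $\gamma$ an end node;*
- *of type $B_n$, $C_n$ or $BC_n$, $n\ge2$, with $\gamma=e_1-e_2$.*

Since $B_2=C_2$, both nodes of that diagram occur. The list includes the real, complex and quaternionic projective spaces. On each listed manifold, every chain control set other than the whole manifold is pointwise partially hyperbolic.

**Proof:** The equivalence of (b) and (c) is Lemma A.3.

Assume (b), and let $\alpha,\beta\in R$ satisfy $\alpha(Y_0)<\beta(Y_0)$. Then $\beta-\alpha$ is a positive multiple of a root that is positive at $Y_0$. Such a root lies in $\Pi^+\setminus\langle\Delta\rangle$, so it is positive on $\Lambda$. Corollary 3.3(ii) gives (a).

Suppose that (b) fails. Changing signs, we obtain a failing pair $\alpha,\beta\in\Pi^-\setminus\langle\Theta\rangle$. Take $H$ and $Y$ from Lemma A.2. Choose $w$ with $wH\in\operatorname{cl}\mathfrak a^+$, and let $\Delta$ be the set of simple roots vanishing at $wH$. After multiplying $w$ by an element of $\mathcal W_\Delta$, we may assume (2).

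We have $wY\in C_\Delta$. Proposition 6.1 therefore gives a system of flag type $\Delta$ whose Morse spectrum is the convex hull of $\mathcal W_\Delta wY$. For $\mathcal M_\Theta(w)$, the roots $w\alpha\in R^0$ and $w\beta\in R^+$ agree at $wY$. By Theorem 5.1, the canonical splitting is not dominated. $\square$

## 7 Invariance entropy

Let $D\subset E$ be compact. Let $r_{\rm inv}(t,D,E)$ be the least number of controls such that every point of $D$ is kept in $E$ during $[0,t]$ by one of them. The invariance entropy [15] is
$$h_{\rm inv}(D,E)=\limsup_{t\to\infty}\frac1t\log r_{\rm inv}(t,D,E).$$
Let $J^+\varphi_{t,u}(x)$ be the absolute determinant of $\mathrm d\varphi_{t,u}$ on $\mathcal E^+(u,x)$. With $w$ normalized by (2), put $\sigma=\sum_{\alpha\in R^+}n_\alpha\alpha$.

The lower bound rests on a volume estimate that allows the center to expand faster than $\mathcal E^+$. Let $F=Zo$, a compact submanifold. For $z\in Z$ and $y\in F$, let $J^+(z,y)$ be the absolute determinant of $\mathrm d[z]:\mathfrak n_\Delta^+\cdot y\to\mathfrak n_\Delta^+\cdot zy$.

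**7.1 Lemma:** *There is a neighborhood $\mathcal N$ of $F$ such that*
$$\operatorname{vol}(\mathcal N\cap z^{-1}\mathcal N)\le C\max_{y\in F}J^+(z,y)^{-1}$$
*for all $z\in Z$ with $\|\operatorname{Ad}(z)|_{\mathfrak n_\Delta^-}\|\le1$.*

**Proof:** The orbit $W=P_\Delta o=N_\Delta^+F$ is a locally closed submanifold. It fibers over $F$ with fibers $N_\Delta^+y$. Since $N_\Delta^+$ is nilpotent, each fiber has an invariant density $\mu_y$, which we normalize at $y$ by the Riemannian metric. Then $\mu=\int_F\mu_y\,\mathrm dy$ is a smooth positive density on $W$.

The element $z$ normalizes $N_\Delta^+$. It therefore maps the fiber of $y$ onto that of $zy$ with constant Jacobian $J^+(z,y)$. Choose a compact neighborhood $\mathcal N_1$ of $F$ in $\mathbb F_\Theta$ such that $W_1=\mathcal N_1\cap W$ is compact. Then
$$\mu(z^{-1}W_1)=\int_F\mu_{zy}(W_1)\,J^+(z,y)^{-1}\,\mathrm dy\le C\max_{y\in F}J^+(z,y)^{-1}.\tag{3}$$

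Let $O\subset N_\Delta^-$ be the exponential of a small ball around $0$. Choose a neighborhood $\mathcal N$ of $F$ with $O\mathcal N\subset\mathcal N_1$. The map $\psi:O\times W\to\mathbb F_\Theta$, $\psi(n,x)=nx$, is a submersion because $\mathfrak g=\mathfrak n_\Delta^-+\mathfrak p_\Delta$. Since $F$ is compact, after shrinking $\mathcal N$ we have
$$\operatorname{vol}(\Omega)\le C\,(\mathrm{Haar}\times\mu)(\psi^{-1}\Omega)\qquad\text{for all Borel sets }\Omega\subset\mathcal N.$$
If $nx\in z^{-1}\mathcal N$, then $zx=(zn^{-1}z^{-1})\,znx\in O\mathcal N\cap W\subset W_1$. Thus $\psi^{-1}(z^{-1}\mathcal N)\subset O\times z^{-1}W_1$, and (3) finishes the proof. $\square$

**7.2 Theorem:** *For every chain control set $E$ and every compact $D\subset E$ of positive volume,*
$$h_{\rm inv}(D,E)\ \ge\ \min_\Lambda\sigma\ =\ \inf_{\tau>0,\ u\in\mathcal U}\frac{\sigma(\lambda(g(\tau,u)))}{\tau}\ =\ \inf_{(u,x)\in\mathcal M}\limsup_{t\to\infty}\frac1t\log J^+\varphi_{t,u}(x).$$
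*If the system is accessible, then $\operatorname{int}E\ne\emptyset$, and equality holds whenever $D\subset\operatorname{int}E$.*

**Proof:** There are four steps. Step 3 uses regular elements in the interior of the system semigroup, as in San Martin–Tonelli [22]. Step 4 follows the idea of Kawan's periodic orbit bound [15].

*Step 1: The three expressions agree.* By the proof of Lemma 3.2, the pullback of $\log J^+\varphi_{t,u}$ to $\mathcal M^+$ is $\sigma(\mathsf a(t,\xi))+O(1)$. By Theorem 3.1(ii) and (iii), the last expression equals $\min_\Lambda\sigma$.

Let $\gamma\in\Delta$ have coroot $\gamma^\vee$, and let $\alpha\in R^+$ satisfy $\alpha(\gamma^\vee)>0$. Take $H\in\operatorname{cl}\mathfrak a^+$ annihilated by exactly the simple roots in $\Theta$. Then $R$ is the set of roots that are negative at $wH$, and $\gamma(wH)\ge0$ by (2). Hence $r_\gamma\alpha=\alpha-\alpha(\gamma^\vee)\gamma$ also lies in $R^+$.

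The contributions of $\alpha$ and $r_\gamma\alpha$ to $\sigma(\gamma^\vee)$ cancel, so $\sigma(\gamma^\vee)\le0$. For $Y\in\operatorname{cl}\mathfrak a^+$ and $s\in\mathcal W_\Delta$, the vector $Y-sY$ is a nonnegative combination of these coroots. Therefore $\sigma(Y)\le\sigma(sY)$. Proposition 4.2(i) now gives $\min_\Lambda\sigma=\min_{\mathcal J}\sigma$.

*Step 2: The lower bound.* Choose a compact set $Q_0\subset Q$ that projects onto $\mathcal U$. There is $t_0$ such that
$$\varphi([-t_0,t_0],x,u)\subset E\ \text{ and }\ (u,q)\in Q_0\quad\Longrightarrow\quad q^{-1}x\in\mathcal N.$$
Otherwise a limit would give $(u,x)\in\mathcal M$ and $(u,q)\in Q$ with $q^{-1}x\notin F$.

Fix $u$ and $t$, and let $\Omega=\{x:\varphi([0,t+2t_0],x,u)\subset E\}$. Choose $(\theta_{t_0}u,q)$ and $(\theta_{t_0+t}u,q')$ in $Q_0$. Then $z=q'^{-1}g(t,\theta_{t_0}u)q$ lies in $Z$, and
$$q^{-1}g(t_0,u)\,\Omega\subset\mathcal N\cap z^{-1}\mathcal N.$$
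Lemma 3.2 applied to $\mathfrak n_\Delta^-$ gives $\|\operatorname{Ad}(z)|_{\mathfrak n_\Delta^-}\|\le1$ for large $t$, uniformly in $u$. Applied to the dual of the top exterior power of $\mathfrak g_{R^+}$, it gives $J^+(z,y)\ge C^{-1}e^{rt}$ for any fixed $r<\min_\Lambda\sigma$.

Lemma 7.1 yields $\operatorname{vol}(\Omega)\le Ce^{-rt}$. Hence $r_{\rm inv}(t+2t_0,D,E)\ge C^{-1}\operatorname{vol}(D)e^{rt}$.

*Step 3: Steering to a periodic point.* From now on the system is accessible. Fix $0<\varepsilon<1$. By Step 1 and Lemma 4.3, there are a $\tau$-periodic control $u$ with monodromy $g$, and a neighborhood $\mathcal O$ of $e$, such that
$$\lambda(g)\in\mathfrak a^+,\qquad\sigma(\lambda(g))/\tau\le\min_\Lambda\sigma+\varepsilon,\qquad\mathcal Og\subset S_{\ge(1-\varepsilon)\tau}.$$
Take $q$ from Lemma 4.1 with $s=1$, and put $x_0=qo$.

By the Bruhat decomposition, every forward $g$-orbit converges to a fixed point. The orbits in $qN^-(\Delta)o$ converge to $x_0$. This set is dense in $qF$, because $N^-(\Delta)B$ is dense in $Z$.

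Using elements of $\mathcal Og$, any point sufficiently close to a fixed point of $g$ can be steered to any other such point. It follows that every point whose $g$-orbit converges to a point of $qF$ can be steered to $x_0$. By the no-return property, it also follows that $x_0\in\operatorname{int}E$.

Let $(v,x)\in\mathcal M$. Let $v_n$ equal $v$ before time $n$ and $u(\cdot-n)$ afterwards. Then $v_n\to v$. Local sections of $Q$ give points $x_n\to x$ with $(v_n,x_n)\in\mathcal M$. Since $\theta_{n+j\tau}v_n\to u$ as $j\to\infty$, the $g$-orbit of $g(n,v)x_n$ converges to a point of the fiber $qF$ of $\mathcal M$ over $u$.

So the points of $E$ that can be steered to $x_0$ are dense in $E$. By accessibility, every point of $\operatorname{int}E$ reaches a nonempty open subset of $E$ in short time. Hence every point of $\operatorname{int}E$ can be steered to $x_0$.

*Step 4: The upper bound.* Use the chart $X\mapsto q\exp(X)o$, $X\in\bigoplus_{\alpha\in R}\mathfrak g_\alpha$. There $g$ is linear and acts on $\mathfrak g_\alpha$ as $e^{\alpha(\lambda(g))}$ times an isometry. By (2), $R\cap\Pi^+=R^+$. Hence the image of the ball $\mathbb B_\delta$ around $x_0$ under $g^k$ is covered by
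$$N_k\le Ce^{k\sigma(\lambda(g))}$$
balls of radius $\delta/2$ centered in that image. The constant $C$ does not depend on $k$ or $\delta$.

Fix $k$ and take $\delta$ small. Then $\mathbb B_\delta\subset E$. Each center is sent to $x_0$ by some $f\in\mathcal O$ with Lipschitz constant less than $2$ near $x_0$. We obtain $N_k$ elements $fg^k\in S_{\ge k(1-\varepsilon)\tau}$ such that each point of $\mathbb B_\delta$ is returned to $\mathbb B_\delta$ by one of them.

By Step 3 and compactness, a finite number $N_0$ of controls steer $D$ into $\mathbb B_\delta$. All concatenated trajectories stay in $E$, by the no-return property. Thus $r_{\rm inv}(jk(1-\varepsilon)\tau,D,E)\le N_0N_k^{\,j}$ for all $j$, and
$$h_{\rm inv}(D,E)\le\frac{\log C+k\,\sigma(\lambda(g))}{k(1-\varepsilon)\tau}.$$
Let $k\to\infty$ and then $\varepsilon\to0$. $\square$

## A Appendix

### A.1 Eigenvalue gaps in continuous time

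The next lemma is a continuous-time version of the theorem of Kassel and Potrie [14]. The reduction to the semisimplification follows their proof.

**A.1 Lemma:** *Let $\Phi(t,u)$ be the fundamental solution of $\dot y=(A_0+\sum u_iA_i)y$ on $\mathbb R^n$, $n\geq2$. Suppose that, for some $c>0$,*
$$\operatorname{sr}(\wedge^2\Phi(t,u))\le e^{-ct}\operatorname{sr}(\Phi(t,u))^2\qquad(t>0,\ u\in\mathcal U).$$
*Then the linear flow on $\mathcal U\times\mathbb R^n$ has a dominated splitting of index one.*

**Proof:** Put the $A_i$ simultaneously in block triangular form with irreducible diagonal blocks. The block diagonal system has the same eigenvalues. Constant conjugations bring the original system arbitrarily close to it. By (D3), we may assume that the system is block diagonal.

Let $S$ be the semigroup of all $\Phi(t,u)$, $t\ge0$. It now acts completely reducibly on $\mathbb R^n$. In characteristic zero, tensor products of completely reducible representations are completely reducible (Chevalley). So the algebra $\mathcal A$ spanned by $\wedge^2S$ is semisimple. The radical of the trace form on $\mathcal A$ is an ideal of nilpotent matrices, and hence is zero.

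Choose $f_1,\dots,f_N\in S$ such that the $\wedge^2f_j$ span $\mathcal A$. Then $X\mapsto\max_j|\operatorname{tr}((\wedge^2f_j)X)|$ is a norm on $\mathcal A$. For $g=\Phi(t,u)$, each $f_jg$ is reached at a time at least $t$. Therefore
$$\|\wedge^2g\|\le C\max_j\operatorname{sr}(\wedge^2(f_jg))\le Ce^{-ct}\max_j\operatorname{sr}(f_jg)^2\le Ce^{-ct}\|g\|^2.$$
This says $\operatorname{sv}_2(g)\le Ce^{-ct}\operatorname{sv}_1(g)$, and (D2) applies. $\square$

### A.2 Differences of roots

We use the standard facts and coordinates of [3].

**A.2 Lemma:** *Let $\alpha,\beta$ be roots such that $\beta-\alpha$ is not a real multiple of a root. After possibly interchanging them, there are $H,Y\in\mathfrak a$ with $\alpha(H)=0<\beta(H)$ and $\alpha(Y)=\beta(Y)$, such that every root positive at $H$ is positive at $Y$.*

**Proof:** The two roots are linearly independent. Also $\langle\alpha,\beta\rangle\le0$, since otherwise $\beta-\alpha$ would be a root. The roots in their plane form a system of rank two, whose rays are equally spaced.

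The angle between $\beta$ and $-\alpha$ is at most $\pi/2$. Two root rays can lie strictly between them only in $G_2$ with $\alpha\perp\beta$. In that case $\beta-\alpha$ is twice a short root, which is excluded. So at most one root ray lies between them, and it does not contain $\beta-\alpha$. After possibly interchanging $\alpha$ and $\beta$, every root $a\beta+b\alpha$ with $a>0$ therefore has $a+b>0$.

Choose $H',Y'$ with $\alpha(H')=0$ and $\beta(H')=\alpha(Y')=\beta(Y')=1$. Choose $P\in\ker\alpha\cap\ker\beta$ annihilated by no root outside the plane. For large $n$, the vectors $H=H'+nP$ and $Y=Y'+nP$ have the required properties. $\square$

**A.3 Lemma:** *Conditions (b) and (c) of Theorem 6.2 are equivalent.*

**Proof:** Put $\Psi=\Pi^+\setminus\langle\Theta\rangle$ and assume (b). The difference of two distinct simple roots is not a multiple of a root, so $\Sigma\setminus\Theta=\{\gamma\}$.

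The diagram containing $\gamma$ is a path with $\gamma$ at one end. Otherwise some path starting at $\gamma$, possibly consisting of $\gamma$ alone, can be extended by two different nodes $\delta,\delta'$. If $\pi$ is the sum of its nodes, then $\pi+\delta$ and $\pi+\delta'$ lie in $\Psi$ and violate (b).

The remaining cases not listed in (c) are excluded by these pairs in $\Psi$:

| Type | Node | Pair violating (b) |
|---|---|---|
| $B_n$, $n\ge3$ | last | $e_1+e_2,\ \ e_3$ |
| $C_n$, $n\ge3$ | last | $2e_1,\ \ e_2+e_3$ |
| $BC_n$, $n\ge2$ | last | $2e_1,\ \ e_2$ |
| $F_4$ | fundamental weight $e_1+e_2$ | $e_1,\ \ e_2+e_3$ |
| $F_4$ | fundamental weight $e_1$ | $e_1+e_2,\ \ \frac12(e_1-e_2+e_3+e_4)$ |

Conversely, (b) is trivial in rank one. In type $A_n$ we have $\Psi=\{e_1-e_j:j>1\}$, up to symmetry. In types $B_n$, $C_n$ and $BC_n$ we have $\Psi\subset\{e_1,2e_1\}\cup\{e_1\pm e_j:j>1\}$. In type $G_2$, with short simple root $a$ and long simple root $b$, the set $\Psi$ is
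$$\{b,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b\}\quad\text{or}\quad\{a,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b\}.$$
In each case all differences are multiples of roots. $\square$
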